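\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\md}{\operatorname{mod}_R}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\Do}{\mathbf{D}}
\newcommand{\DV}{\mathcal{D}^\bullet}
\newcommand{\wc}{\omega^\bullet}
\newcommand{\M}{M^\bullet}
\newcommand{\K}{K^\bullet}
\newcommand{\const}{\underline{k}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[Duality for incidence algebras of cell complexes]
{A short proof of the duality theorem for the incidence algebra
of a regular cell complex}
\author{Claude}
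\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the incidence algebra of a finite regular cell complex,
the empty cell included. Yanagawa showed that an explicit complex $\wc$
of $(R\otimes_k R)$-modules is an Auslander dualizing complex, and that
the duality it defines lifts Verdier duality. We give a short proof of
this theorem. The comparison with Verdier duality is given by evaluation,
followed by the augmentation of cellular chains. On a simple module it is
a scalar, so we only have to see that it is not zero. This fact and
biduality both come from one lemma, which holds because a ball stays
convex when a boundary point is removed.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite regular cell complex, $\Sigma$ its poset of cells
with $\emptyset\in\Sigma$, and $R$ the incidence algebra of $\Sigma$
over a field $k$. A module $M$ in the category $\md$ of finitely
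generated left $R$-modules determines a constructible sheaf $M^\dagger$
on $X$. In \cite{Y}, Yanagawa introduced a complex $\wc$ of
$(R\otimes_kR)$-modules and the functor $\Do=\bR\Hom_R(-,\wc)$.
His main result \cite[Theorems~3.2 and~3.4]{Y} has two parts. First,
$$\Do(\M)^\dagger\cong\bR\cHom((\M)^\dagger,\DV_X)
\qquad\text{for }\M\in D^b(\md),$$
where $\DV_X$ is Verdier's dualizing complex. Second, $\wc$ is an
Auslander dualizing complex in the sense of Yekutieli and Zhang
\cite{YZ}, and $\Do$ is a duality of $D^b(\md)$. We reprove these
statements as Theorems~\ref{Verdier} and~\ref{dualizing}.

In \cite{Y}, the first part is read off from the cellular description of
Verdier duality in Shepard's unpublished thesis \cite{Sh} (see also
\cite[\S2.4]{Vyb}), and the second is deduced from the first.
For posets without the empty cell, the closely related equivalence between
cellular sheaves and cosheaves is due to Schneider \cite{Sc} for
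polysimplicial complexes and to Curry \cite{C} for regular cell complexes.
Duality on more general finite posets is studied by Aoki \cite{A} and by
Sancho de Salas and Torres Sancho \cite{ST}. The closest work in method
is \cite{A}, where duality comes from a tensor product followed by a
linear form. There the required vanishing on intervals is derived from
Lefschetz duality, and the comparison with $X$ \cite[Theorem~D]{A} uses
$\infty$-categorical Verdier duality and the full faithfulness of the
inverse image from the poset to $X$.

Our simplification lies mainly in the first part. Rather than compute the
Verdier dual of $M^\dagger$, we write down a natural map to it. For a
simple module, the source and the target are both isomorphic to the same
shift of the constant sheaf on a closed cell. So the map is invertible
once it is non-zero, and it is non-zero because a vertex has augmentation
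$1$. We use no subdivision, no cellular model of $\DV_X$, no biduality
theorem for sheaves and no full faithfulness theorem. Beyond cellular
homology and the cohomology of convex sets, we need only the general
properties (V1) and (V2) of $\DV_X$ recalled in \S2. The proof of the
second part involves no sheaves.

In \S4 we recover the Serre duality, the Cohen--Macaulay criterion and
the Koszul property obtained in \cite{Y}.

\section{Preparation}

Throughout, $X$ is a non-empty finite regular CW complex of dimension $d$.
The set $\Sigma$ consists of its open cells and of $\emptyset$, with
$\dim\emptyset=-1$, and $\tau\le\sigma$ means $\tau\subset\bar\sigma$.
For $\sigma\neq\emptyset$, the closure $\bar\sigma$ is a subcomplex, and
we may identify it with a closed Euclidean ball whose interior is $\sigma$.

Fix an incidence function $\varepsilon$. This amounts to orienting the
cells: the vector space with basis $\Sigma$ and boundary
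$\sigma\mapsto\sum_\tau\varepsilon(\sigma,\tau)\,\tau$ is the augmented
cellular chain complex of $X$ (cf.\ \cite[\S6.2]{BH}). It computes
$\tilde H_\bullet(X;k)$, and its quotient by the chains of a subcomplex
$L$ computes $H_\bullet(X,L;k)$.

The algebra $R$ has basis $\{e_{\sigma,\tau}\mid\sigma\ge\tau\}$, with
$e_{\sigma,\tau}e_{\tau',\rho}=\delta_{\tau,\tau'}e_{\sigma,\rho}$.
We write $e_\sigma=e_{\sigma,\sigma}$. A module $M\in\md$ is thus a
commutative diagram of finite dimensional spaces $M_\sigma=e_\sigma M$
and maps $e_{\sigma,\tau}\colon M_\tau\to M_\sigma$.
Let $E(\sigma)$ be the diagram with $k$ at each $\rho\le\sigma$, identity
maps between these, and $0$ elsewhere. Its $\sigma$-component is a simple
submodule $S(\sigma)$, and all simple modules are of this form.
Taking $\sigma$-components gives
\begin{equation}\label{hom}
\Hom_R(M,E(\sigma))\cong(M_\sigma)^\vee:=\Hom_k(M_\sigma,k),
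\end{equation}
so $E(\sigma)$ is injective.

For $\tau\le\sigma$, let $\pi_{\sigma,\tau}\colon E(\sigma)\to E(\tau)$
be the projection. Define two complexes by
$$K^{-i}=\bigoplus_{\dim\sigma=i}E(\sigma),\qquad
\omega^{-i}=\bigoplus_{\dim\sigma=i}E(\sigma)\otimes_kE(\sigma),$$
the differentials having components
$\varepsilon(\sigma,\tau)\,\pi_{\sigma,\tau}$ and
$\varepsilon(\sigma,\tau)\,\pi_{\sigma,\tau}\otimes\pi_{\sigma,\tau}$
respectively. The second is the complex $\wc$ of \cite[\S3]{Y}.
Let $\K(\sigma)\subset\K$ be the subcomplex formed by the summands
$E(\tau)$ with $\tau\le\sigma$.

\begin{lem}\label{key}
{\rm(1)} We have $H^{-i}(\K)_\emptyset\cong\tilde H_i(X;k)$. If $p$ is a
point of a cell $\rho$, then
$H^{-i}(\K)_\rho\cong H_i(X,X\setminus\{p\};k)$.

{\rm(2)} For every $\sigma\in\Sigma$, the inclusion
$S(\sigma)[\dim\sigma]\to\K(\sigma)$ is a quasi-isomorphism.
\end{lem}

Statement (2) occurs in the proof of \cite[Lemma~3.3]{Y} as a consequence
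of the comparison with Verdier duality. We argue in the opposite
direction, starting from a retraction familiar for simplicial complexes.

\begin{proof}
(1) The cells $\tau\ge\rho$ form a basis of the component $\K_\rho$.
For $\rho=\emptyset$ we get the augmented chain complex of $X$.
Otherwise we get the chain complex of $(X,L)$, where $L$ is the subcomplex
of cells $\tau\not\ge\rho$. So it is enough to show that $L$ is a
deformation retract of $X\setminus\{p\}$.

If $\tau\ge\rho$, then $p$ lies in the ball $\bar\tau$. Push each point of
$\bar\tau\setminus\{p\}$ along the ray from $p$ until it reaches the
sphere $\partial\tau$. Whether $p$ is an interior or a boundary point,
this is a strong deformation retraction of $\bar\tau\setminus\{p\}$ onto
$\partial\tau\setminus\{p\}$. Treat the cells $\tau\ge\rho$ in order of
decreasing dimension. Each is then maximal among the remaining cells, so
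its retraction extends by the identity. What is left at the end is $L$.

(2) The inclusion is a chain map, since $\pi_{\sigma,\tau}$ kills
$S(\sigma)$ for $\tau<\sigma$. It is bijective on $\rho$-components unless
$\rho<\sigma$. For $\rho<\sigma$, apply (1) to the complex $\bar\sigma$.
The cohomology of $\K(\sigma)_\rho$ is either
$\tilde H_\bullet(\bar\sigma;k)$, or
$H_\bullet(\bar\sigma,\bar\sigma\setminus\{p\};k)$ with
$p\in\partial\sigma$. It vanishes because $\bar\sigma$ and
$\bar\sigma\setminus\{p\}$ are non-empty and convex.
\end{proof}

We turn to sheaves. Topologize $\Sigma$ by taking the order filters as
open sets. Then a module $M$ is a sheaf on $\Sigma$ with stalks
$M_\sigma$, and the tensor product of such sheaves is the componentwise
product $(M\odot N)_\sigma=M_\sigma\otimes_kN_\sigma$.
The map $q\colon X\to\Sigma$ sending a point to its cell is continuous,
and the sheaf $M^\dagger$ of \cite{Y} is $q^*M$. Being an inverse image,
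$(-)^\dagger$ is exact and satisfies
$(M\odot N)^\dagger=M^\dagger\otimes N^\dagger$.
For a locally closed $Z\subset X$, let $\const_Z$ be the constant sheaf on
$Z$ extended by zero. Then
$$S(\sigma)^\dagger=\const_\sigma,\qquad
E(\sigma)^\dagger=\const_{\bar\sigma},$$
and both are zero for $\sigma=\emptyset$.

Let $D^b(X)$ be the bounded derived category of all sheaves of
$k$-vector spaces on $X$. We take $\DV_X$ to be a bounded complex of
injective sheaves, and use two of its standard properties
(see \cite[Chapter~V]{I} and \cite[\S\S3.1--3.3]{KS}).
\begin{itemize}
\item[(V1)] Since $X$ is compact, there is an isomorphism
$$\Hom_{D^b(X)}(\mathcal F^\bullet,\DV_X)\cong
H^0(X,\mathcal F^\bullet)^\vee,$$
natural in $\mathcal F^\bullet\in D^b(X)$. This is the defining property
of $\DV_X$.
\item[(V2)] If $j\colon Z\to X$ is a locally closed embedding, then
$\bR\cHom(\const_Z,\DV_X)\cong\bR j_*\DV_Z$. If $Z$ is homeomorphic to
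$\mathbb R^n$, then $\DV_Z$ is the constant sheaf $k$ placed in degree
$-n$.
\end{itemize}
Take for $Z$ a non-empty cell $\sigma$. Each point of the ball
$\bar\sigma$ has arbitrarily small neighborhoods meeting $\sigma$ in a
non-empty convex set, so $\bR j_*k\cong\const_{\bar\sigma}$. Hence
\begin{equation}\label{cell}
\bR\cHom(\const_\sigma,\DV_X)\cong\const_{\bar\sigma}[\dim\sigma].
\end{equation}

\section{The duality theorem}

For a bounded complex $\M$ in $\md$, put
$\Do(\M)=\Hom_R^\bullet(\M,\wc)$. Homomorphisms are taken with respect to
the first tensor factor of $\wc$, and $R$ acts on $\Do(\M)$ through the
second. The flip $s(x\otimes y)=y\otimes x$ is a chain automorphism of
$\wc$ which exchanges the two actions.

Each $\omega^i$ is injective for either action. Thus $\Do$ preserves short
exact sequences of complexes and computes $\bR\Hom_R(-,\wc)$.
For a module $M$, \eqref{hom} gives
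\begin{equation}\label{formula}
\Do^{-i}(M)=\bigoplus_{\dim\sigma=i}(M_\sigma)^\vee\otimes_kE(\sigma),
\end{equation}
and the differential has components
$\varepsilon(\sigma,\tau)\,e_{\sigma,\tau}^\vee\otimes\pi_{\sigma,\tau}$.
In particular,
\begin{equation}\label{values}
\Do(S(\sigma))=E(\sigma)[\dim\sigma],\qquad
\Do(E(\sigma))=\K(\sigma).
\end{equation}

Both proofs below use the usual reduction to simple modules.
A bounded complex in $\md$ has a finite filtration by subcomplexes whose
successive quotients are shifts of simple modules. Suppose that two
functors on bounded complexes preserve short exact sequences, and that a
natural chain map between them commutes with shifts up to sign. By the
five lemma, it is always a quasi-isomorphism if it is one for each
$S(\sigma)$.

\begin{thm}[{\cite[Theorem~3.2]{Y}, cf.\ \cite{Sh}}]\label{Verdier}
There is an isomorphism
$$\Do(\M)^\dagger\cong\bR\cHom((\M)^\dagger,\DV_X)$$
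in $D^b(X)$, natural in $\M\in D^b(\md)$.
\end{thm}

In \cite{Y} this is stated in the derived category of constructible
sheaves, which is identified there with a full subcategory of $D^b(X)$.
So the two statements agree.

\begin{proof}
We first construct the map. The sheaves $\const_{\bar\sigma}$ have no
higher cohomology, so $\bR\Gamma(X,(\K)^\dagger)$ is the unaugmented
cellular chain complex of $X$. By (V1), the augmentation $H_0(X;k)\to k$
defines a morphism
$$t\colon(\K)^\dagger\longrightarrow\DV_X.$$
As $\DV_X$ is a bounded complex of injectives, we may take $t$ to be a
chain map. For $\sigma\ne\emptyset$, the restriction of $t$ to
$\K(\sigma)^\dagger$ is non-zero in $D^b(X)$. Indeed, under (V1) it
corresponds to the augmentation of $H_0(\bar\sigma;k)$, which takes the
value $1$ on a vertex.

If $f\in\Do(\M)_\rho$ and $m\in\M_\rho$, then $f(m)$ lies in
$(e_\rho\otimes e_\rho)\wc=\K_\rho$. For $\rho'\ge\rho$ we have
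$(e_{\rho',\rho}f)(e_{\rho',\rho}m)
=(e_{\rho',\rho}\otimes e_{\rho',\rho})f(m)$.
Hence evaluation is a map of complexes of $R$-modules
$\ev\colon\Do(\M)\odot\M\to\K$. The pairing
$$t\circ\ev^\dagger\colon
\Do(\M)^\dagger\otimes(\M)^\dagger\longrightarrow\DV_X$$
is adjoint to a chain map
$$\theta\colon\Do(\M)^\dagger\longrightarrow
\cHom^\bullet((\M)^\dagger,\DV_X),$$
which is natural in $\M$.

Both sides preserve short exact sequences, so it suffices to show that
$\theta$ is a quasi-isomorphism for $\M=S(\sigma)$. If $\sigma=\emptyset$,
both sides are zero. Otherwise put $n=\dim\sigma$. By \eqref{values} and
\eqref{cell}, both sides are isomorphic in $D^b(X)$ to
$\const_{\bar\sigma}[n]$, whose endomorphism ring is $k$.
So in $D^b(X)$ the map $\theta$ is either invertible or zero.

If it were zero, then the pairing $t\circ\ev^\dagger$ would be zero in
$D^b(X)$, because it factors through $\theta\otimes\mathrm{id}$ and tensor
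products over $k$ are exact. But $\Do(S(\sigma))\odot S(\sigma)=S(\sigma)[n]$,
and $\ev$ is the inclusion of this complex in $\K$. The pairing is
therefore the composite
$$S(\sigma)^\dagger[n]\longrightarrow\K(\sigma)^\dagger
\stackrel{t}{\longrightarrow}\DV_X.$$
The first arrow is invertible in $D^b(X)$ by Lemma~\ref{key}~(2), and we
have seen that the second is non-zero. Thus $\theta$ is invertible.
\end{proof}

We recall \cite[Definitions~1.1 and~2.1]{YZ} for the pair of rings
$(R,R^\op)$. The complex $\wc$ is \emph{dualizing} if, for each of the two
actions of $R$, it has finite injective dimension and finitely generated
cohomology, and the map $R\to\bR\Hom_R(\wc,\wc)$ given by the other action
is an isomorphism. It satisfies the \emph{Auslander condition} if, again
for each action, $\Ext^j_R(N,\wc)=0$ whenever $M\in\md$, $N$ is a
submodule of $\Ext_R^i(M,\wc)$ and $j<i$.

\begin{thm}[{\cite[Theorem~3.4]{Y}}]\label{dualizing}
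{\rm(1)} The complex $\wc$ is dualizing, and
$\Do\circ\Do\cong\mathrm{Id}$ on $D^b(\md)$.

{\rm(2)} It satisfies the Auslander condition.
\end{thm}

\begin{proof}
Because of the flip $s$, each condition needs to be checked for one action
only.

(1) The finiteness conditions hold, since $\wc$ is a bounded complex of
finite dimensional injective $R$-modules. Consider the natural $R$-linear
chain map
$$\eta\colon\M\to\Do(\Do(\M)),\qquad
\eta(m)(f)=(-1)^{\deg m\deg f}\,s(f(m)).$$
To see that it is a quasi-isomorphism, we may take $\M=S(\sigma)$.
By \eqref{values}, the target is then isomorphic to
$\K(\sigma)[-\dim\sigma]$. Its components at $\rho\ne\sigma$ are exact by
Lemma~\ref{key}~(2), and its component at $\sigma$ is a single copy of $k$
in degree $0$. Moreover $\eta\neq0$, as we see by taking for $f$ an
embedding $S(\sigma)\to\omega^{-\dim\sigma}$. So $\eta$ is a
quasi-isomorphism.

Now take $\M=R$. Then $\Do(R)$ is $\wc$ with the second action, and
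$s\circ\eta(r)$ is multiplication by $r\otimes1$. Thus composition with
$s$ identifies $\eta$ with the map $R\to\bR\Hom_R(\wc,\wc)$ of the
definition.

(2) By \eqref{formula}, $\Do^i(M)$ vanishes at all cells of dimension
greater than $-i$, and so does any subquotient $N$ of it. Applying
\eqref{formula} to $N$, we get $\Do^j(N)=0$ for $j<i$.
\end{proof}

\begin{rem}
(1) Since $(Re_\emptyset)^\dagger=\const_X$ and $\Do(Re_\emptyset)=\K$,
Theorem~\ref{Verdier} yields the cellular model $(\K)^\dagger\cong\DV_X$.
At no point did we have to compare the signs $\varepsilon(\sigma,\tau)$
with connecting maps of sheaves.

(2) Formula \eqref{formula} and the argument for the Auslander condition
are Yanagawa's, and are included for completeness. Testing duality on
generators, through the exchange of $E(\sigma)$ and $S(\sigma)$, is also
known from \cite{Y} and \cite{C}. Conditions on intervals of the kind
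verified in Lemma~\ref{key}~(2) govern duality on general posets; see
\cite[Theorem~A]{A} and \cite{ST}.
\end{rem}

\section{Relation to Cohen--Macaulay and Koszul properties}

As in \cite{Y}, write $H^i_\emptyset(-)=\Ext^i_R(S(\emptyset),-)$.
We begin with the analog of Serre duality.

\begin{cor}[{\cite[Corollary~3.5]{Y}}]
For $\M\in D^b(\md)$ and $i\in\mathbb Z$, the spaces
$H_\emptyset^{1-i}(\M)$ and $\Ext^i_R(\M,\wc)_\emptyset$ are dual to each
other.
\end{cor}

\begin{proof}
We have $\Do(S(\emptyset))=E(\emptyset)[-1]$. So Theorem~\ref{dualizing}
and \eqref{hom} give
$$H_\emptyset^{1-i}(\M)\cong\Hom_{D^b(\md)}(\Do(\M)[i],E(\emptyset))
\cong(H^i(\Do(\M))_\emptyset)^\vee.$$
\end{proof}

By theorems of Reisner, Munkres and Schenzel
(see \cite[II.\S4 and II.\S8]{St}), $X$ is Buchsbaum over $k$ exactly when
$H_i(X,X\setminus\{p\};k)=0$ for all $p\in X$ and $i<d$. It is
Cohen--Macaulay exactly when, in addition, $\tilde H_i(X;k)=0$ for $i<d$.

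\begin{cor}[{cf.\ \cite[Proposition~5.5]{Y}}]
If $H^i(\wc)=0$ (resp.\ $H^i(\wc)^\dagger=0$) for all $i\ne-d$, then $X$
is Cohen--Macaulay (resp.\ Buchsbaum) over $k$. Both converses hold when
$\Sigma$ is a meet-semilattice.
\end{cor}

\begin{proof}
The common upper bounds of $\rho$ and $\tau$ form a basis of
$(e_\rho\otimes e_\tau)\wc$. For $\tau=\rho$ this complex is $\K_\rho$.
In a meet-semilattice it is always either $0$ or $\K_{\rho\vee\tau}$.
Now apply Lemma~\ref{key}~(1), noting that $H^i(\wc)^\dagger=0$ means
vanishing for all $\tau$ and all $\rho\ne\emptyset$.
\end{proof}

Grade $R$ by $\deg e_{\sigma,\tau}=\dim\sigma-\dim\tau$. Recall that $R$ is
\emph{Koszul} if each simple module, placed in degree $0$, has a graded
projective resolution whose $i$th term is generated in degree $i$.
In that case the quadratic dual $R^!$ is the opposite of the Yoneda algebra
of $\bigoplus_\sigma S(\sigma)$ \cite[Theorem~2.10.1]{BGS}.

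\begin{cor}[{\cite[Proposition~7.1]{Y}}]
The algebra $R$ is Koszul, and $R^!\cong R^\op$.
\end{cor}

\begin{proof}
By Theorem~\ref{dualizing} and \eqref{values},
$$\Ext^i_R(S(\tau),S(\sigma))\cong
\Ext_R^{\,i+\dim\tau-\dim\sigma}(E(\sigma),E(\tau)).$$
This is zero unless $i=\dim\sigma-\dim\tau$. Grade the minimal projective
resolution of $S(\tau)$ by putting all $\sigma$-components in degree
$\dim\sigma-\dim\tau$. The module $Re_\sigma$ occurs in its $i$th term only
if the above space is non-zero, and then its generator has degree $i$.
So $R$ is Koszul.

The same vanishing shows that the Yoneda algebra is the endomorphism ring
of $\bigoplus_\sigma S(\sigma)[\dim\sigma]$ in $D^b(\md)$. The duality
$\Do$ identifies it with $\End_R(\bigoplus_\sigma E(\sigma))^\op$.
Finally, $e_{\sigma,\tau}\mapsto\pi_{\sigma,\tau}$ is an isomorphism from
$R$ to this ring by \eqref{hom}.
\end{proof}

\end{document}
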